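\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\begin{document}

\noindent\textbf{\LARGE Minimal multiple addition theorem}

\smallskip
\noindent\textbf{\LARGE and primitive multilinear equations}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract.} {\footnotesize The product of $J$ shifted $\tau$-functions is factorized with the least possible number of terms for theta functions of every polarization, for soliton functions and for solitons on a quasi-periodic background. The $J$-linear Hirota equations of a discrete or continuous process that do not follow from equations of lower degree are counted exactly. Both numbers are read off from one ideal attached to the Fourier amplitudes. For non-resonant Riemann theta and soliton processes, all multilinear equations follow from the bilinear ones. For a theta function of degree $d\geq3$ the equations of degree at most $d+1$ suffice, and this bound is attained. A generic such function needs trilinear equations.}

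\section{Introduction}

This note has two aims. The first is to give the multiple addition property (AP) of a $\tau$-function in its shortest form. The second is to decide for which numbers of factors the AP leads to equations that cannot be obtained from fewer factors. Quasi-periodic and soliton processes, discrete or continuous, are handled by one argument.

The AP with $J$ factors is the separation of variables
\begin{equation}
\prod_{k=1}^{J}\tau(z+u_k)=\sum_{i=1}^{r}W_i(u_1,\dots,u_J)\,Z_i(z),\qquad \sum_{k=1}^J u_k=0, \label{AP}
\end{equation}
where $z,u_k\in\C^g$. Zagrodzi\'nski and Nikiciuk \cite{ZN}, see also \cite{Z}, gave (\ref{AP}) with $r=J^g$ for the Riemann theta function and its soliton limit. They showed that the trilinear operators of \cite{GRH} and their $J$-linear analogues act as derivatives of the $W_i$, which turns a multilinear equation into dispersion equations. For a theta function of degree $d$, the classical theory \cite{Ko,BL} provides (\ref{AP}) with $r\le J^gd$.

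Functions with the AP were studied by Barsotti \cite{Ba} and Bonk \cite{Bo} for $J=2$, and by Buchstaber and Leykin \cite{BuL} for $J=3$. Illarionov \cite{Il} solved a one-variable version with $J\ge3$ factors and at most $4J-5$ terms. Kempf \cite{Ke} and Pareschi and Popa \cite{PP} proved spanning theorems for products of complete spaces of theta functions with varying shifts. We know of no earlier general formula for the least $r$, and of no determination of the degrees in which new relations among the products appear.

With $\ee(x)=\exp(2\pi ix)$, we consider the functions
\begin{equation}
\tau(z)=\sum_{n\in\Z^g}p(n)\,\ee\big(\tfrac12\langle n,Bn\rangle+\langle n,z\rangle\big). \label{tau}
\end{equation}
The amplitude $p\neq0$ is periodic with respect to a sublattice $N\subset\Z^g$ of any rank and is supported on finitely many cosets of $N$. Thus it is a finitely supported function on $K=\Z^g/N$. The matrix $B$ is symmetric, and $\operatorname{Im}B$ is positive definite on the real span of $N$.

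For $K=0$ this is the Riemann theta function. If $N=0$ and $p$ is the indicator of $\{0,1\}^g$, it is the $g$-soliton function. If $K$ has finite order $d$, we get, in the classical normalization, all theta functions of degree $d$, i.e.\ all sections of ample line bundles with $h^0=d$ \cite{BL}.

In the ring $\C[y]=\C[y_k:k\in K]$ give $y_k$ degree $1$ and weight $k$, and let $\fm$ be the ideal of all the variables. Let $\fa$ be the ideal spanned by the polynomials, homogeneous in degree and in weight, that vanish at all the points $y_k=p(m+k)$, $m\in K$. In degree $J$ and weight $\kappa$ put
\[
h_{J,\kappa}=\dim(\C[y]/\fa)_{J,\kappa},\qquad \beta_{J,\kappa}=\dim(\fa/\fm\fa)_{J,\kappa}.
\]
So $\beta_{J,\kappa}$ counts minimal generators. Let $r_J$ be the least $r$ in (\ref{AP}). Let $b_J$ be the number of $J$-linear equations of a non-resonant process that are \emph{primitive}, i.e.\ independent modulo the consequences of equations of lower degree (see Section 2). The main result is
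\begin{equation}
r_J=\sum_{\varepsilon\in\Z_J^g}h_{J,\varepsilon}\quad(J\ge2),\qquad\qquad b_J=\sum_{\varepsilon\in\Z_J^g}\beta_{J,\varepsilon}\quad(J\geq3), \label{main}
\end{equation}
where $\Z_J^g=\{0,\dots,J-1\}^g$ and $\varepsilon$ is read modulo $N$. Neither number depends on $B$ or on the wave vectors.

For finite $K$ these formulas simplify. The shifts and the characters of $K$ generate a Heisenberg group, which acts irreducibly on $\C^K$. Then $\fa$ is the ideal of the orbit
\[
X=\big\{[\chi(k)\,p(m+k)]_{k\in K}:\ m\in K,\ \chi\in\hat K\big\}\subset\mathbb P^{d-1},\qquad |X|\le d^2 .
\]
As functions of $\varepsilon\in\Z^g$, the summands in (\ref{main}) are periodic both modulo $J\Z^g$ and modulo $N$. Comparing the two averages turns (\ref{main}) into
\begin{equation}
r_J=J^gh_J/d,\qquad b_J=J^g\beta_J/d, \label{finite}
\end{equation}
where $h_J$ is the Hilbert function of $X$ and $\beta_J$ is the number of minimal generators of degree $J$ of its ideal. The consequences are collected in Table 1.

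\begin{center}
\begin{tabular}{|l|l|l|}\hline
$\tau$-function & $r_J$ & highest primitive degree\\\hline
Riemann theta, solitons, mixed & $J^g$ & $2$\\
generic theta of degree $d$, $|2K|\ge4$ & $J^gd$ for $J\ge3$ & $3$\\
any theta of degree $d\ge3$ & $J^gh_J/d$ & at most $d+1$, attained\\
any function (\ref{tau}) & formula (\ref{main}) & finite\\\hline
\end{tabular}

\smallskip Table 1.
\end{center}

Two examples precede the proofs. The fifth order Lax equation motivates the definitions, and a soliton on a cnoidal wave shows that primitive equations of arbitrarily high degree exist.

\section{Multilinear operators}

The fifth order Lax equation has the trilinear form \cite{GRH}
\begin{equation}
(7T_x^6+20T_x^3T_x^{*3}+27T_xT_t)\,F\circ F\circ F=0. \label{Lax}
\end{equation}
Each of its soliton solutions also satisfies many bilinear equations in $x$ and $t$, with coefficients that depend on the solution. One may ask whether (\ref{Lax}) follows from them. We now make such questions precise.

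Let $H=E\times\Gamma$ be the group of independent variables. The complex vector space $E$ carries the continuous ones and the lattice $\Gamma$ the discrete ones; either may be zero. For $s\in\Gamma$ put
\[
H_{J,s}=\{(x_1,\dots,x_J)\in H^J:\ x_1+\dots+x_J=s\}.
\]
A \emph{formal function} on $H_{J,s}$ is a collection of formal power series in the continuous components, one at each lattice point. A \emph{$J$-linear form of weight $s$} is a finite linear combination $P$ of Taylor coefficients at lattice points, regarded as a functional on symmetric formal functions. These functions make up the full dual of the space of forms. A form acts on a function $F$ by
\[
P[F](x)=\Big\langle P,\ \prod_{k=1}^JF(x+x_k)\Big\rangle .
\]
For $\Gamma=0$ these are the polynomials in the multilinear operators of \cite{GRH,ZN}. For $E=0$ they are the multilinear difference expressions of Hirota type. Given $F$, let $I_{J,s}$ be the space of its \emph{equations}, i.e.\ of the forms with $P[F]=0$.

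Any $Q\in I_{J-1,s-\gamma}$, $\gamma\in\Gamma$, produces the $J$-linear equations
\begin{equation}
\partial_\xi^\alpha\Big[\,Q[F]\Big(x-\frac{\xi}{J-1}\Big)\,F(x+\gamma+\xi)\Big]_{\xi=0}=0,\qquad \xi\in E. \label{derived}
\end{equation}
They span the space $D_{J,s}\subset I_{J,s}$ of \emph{derived} equations. We put $b_J=\dim I_{J,s}/D_{J,s}$, which will turn out to be independent of $s$.

An equation is derived exactly when it lies in the differential-difference ideal generated by the equations of lower degree. To see this, regard $F$ as an indeterminate. By separating the mean of the continuous components of the $x_k$, every polynomial of degree $J$ in the shifts and derivatives of $F$ is written uniquely as a sum $\sum\partial^\alpha P_\alpha$ of total derivatives of forms. Let $\partial'$ and $\partial''$ act on the two factors of $Q[F]\,F$. The total derivative is $\partial'+\partial''$, while (\ref{derived}) applies $\partial''-\partial'/(J-1)$. Together these generate all derivatives of both factors. By induction on $J$, the part of degree $J$ of the ideal consists of the sums $\sum\partial^\alpha P_\alpha$ with all $P_\alpha$ derived, which proves the assertion.

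A \emph{process} is a function $F(x)=\tau(z_0+\varphi(x))$, where $\varphi:H\to\C^g$ is a homomorphism that is linear on $E$. Choose the basis of $\Z^g$ so that $N$ has finite index in $\Z^{g'}\times0$. Projection to the first $g'$ coordinates then exhibits
\[
G=\C^g/(\Z^g+BN)
\]
as an algebraic group, an extension of an abelian variety $A$ by the torus $(\C^*)^{g-g'}$. The process is \emph{non-resonant} if $\varphi(H)$ is Zariski dense in $G$. This holds, for example, when $G$ is a simple abelian variety and the image of $H$ is infinite. It also holds for solitons in continuous variables whose wave vectors are rationally independent. Resonant processes are discussed at the end of Section 5.

\section{Soliton on a cnoidal wave}

Take $K=\Z/d\Z$ with $d\ge3$, and let $p(0)=1$, $p(1)=\lambda$ and $p=0$ elsewhere, where $|\lambda|\ne0,1$. For $g=1$ this gives
\begin{equation}
\tau(z)=\theta(dz\,|\,d^2B)+\lambda\,\ee(z+B/2)\,\theta(dz+dB\,|\,d^2B), \label{cn}
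\end{equation}
a soliton whose wave number is commensurate with that of its background.

The orbit $X$ lies on the polygon formed by the $d$ lines joining consecutive coordinate points of $\mathbb P^{d-1}$. The $i$-th line carries the $d$ points $y_{i+1}^d=\lambda^dy_i^d$. A form of degree less than $d$ that vanishes on $X$ therefore vanishes on the polygon. A form of degree $d$ that vanishes on $X$ restricts to $a_i(y_{i+1}^d-\lambda^dy_i^d)$ on the $i$-th line. At the vertices we find $a_i=-\lambda^da_{i+1}$, so all $a_i$ are zero.

Thus $\fa$ agrees with the ideal of the polygon up to degree $d$. That ideal is generated by monomials of degree at most $3$, and its Hilbert function is $dJ$. We shall see in Theorem 4 that $h_{d+1}=|X|=d^2$. Hence $\beta_{d+1}=d(d+1)-d^2=d$, and (\ref{finite}) gives
\begin{equation}
b_{d+1}=(d+1)^g. \label{sharp}
\end{equation}
The equations of degree at most $d$ are the same for all these $\lambda$. Those of degree $d+1$ are the first to detect $\lambda^d$.

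\section{Minimal addition property}

For $n=(n_1,\dots,n_J)\in(\Z^g)^J$ put $|n|=\sum n_k$ and
\[
q(n)=\sum_k\langle n_k,Bn_k\rangle-\frac1J\big\langle|n|,B|n|\big\rangle,\qquad N_J=\{\nu\in N^J:\ |\nu|=0\}.
\]
The form $q$ is invariant under the diagonal shifts $n_k\mapsto n_k+m$, and its imaginary part is positive definite on $N_J$. For a function $\psi$ on $\{|n|=\mu\}$ define
\begin{equation}
W[\psi](u)=\sum_{|n|=\mu}\psi(n)\,\ee\Big(\tfrac12q(n)+\sum_k\langle n_k,u_k\rangle\Big),\qquad \sum_ku_k=0. \label{W}
\end{equation}
The series converges to an entire function if $\psi$ is $N_J$-periodic and supported on finitely many cosets.

Let $U_{J,\mu}$ be the span of the functions $n\mapsto\prod_kp(m+n_k)$, $m\in\Z^g$, on $\{|n|=\mu\}$. Such a product can be nonzero only if $Jm+\mu$ lies in a fixed finite subset of $K$. This leaves finitely many classes $m$ in $K$ and finitely many cosets of $N_J$.

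A symmetric $N_J$-periodic function on $\{|n|=\mu\}$ is the same thing as a linear functional on $\C[y]_{J,\mu}$. By definition $\fa_{J,\mu}$ is the annihilator of the finite-dimensional space $U_{J,\mu}$. Therefore
\begin{equation}
U_{J,\mu}=\fa_{J,\mu}^{\perp},\qquad \dim U_{J,\mu}=h_{J,\mu}. \label{U}
\end{equation}
Choose a basis $\psi_{\varepsilon,i}$ of $U_{J,\varepsilon}$ and write $\prod_kp(m+n_k)=\sum_i\alpha_{\varepsilon,i}(m)\psi_{\varepsilon,i}(n)$. For each $\varepsilon$ the $\alpha_{\varepsilon,i}$ are linearly independent, finitely supported functions on $K$. Put
\[
Z_{\varepsilon,i}(z)=\sum_{m\in\Z^g}\alpha_{\varepsilon,i}(m)\,\ee\Big(\frac1{2J}\big\langle \varepsilon+Jm,B(\varepsilon+Jm)\big\rangle+\langle\varepsilon+Jm,z\rangle\Big).
\]

\medskip\noindent\textbf{Theorem 1.} \emph{For every function (\ref{tau}) and $\sum u_k=0$,}
\begin{equation}
\prod_{k=1}^J\tau(z+u_k)=\sum_{\varepsilon\in\Z_J^g}\ \sum_{i=1}^{h_{J,\varepsilon}}W[\psi_{\varepsilon,i}](u)\,Z_{\varepsilon,i}(z), \label{add}
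\end{equation}
\emph{and no factorization (\ref{AP}) has fewer terms.}

\medskip\noindent\emph{Proof.} We use the classical resummation that gives the formula of \cite{Z,ZN}. Multiply the $J$ absolutely convergent series. Every $J$-tuple of summation indices is uniquely of the form $(m+n_1,\dots,m+n_J)$ with $|n|=\varepsilon\in\Z_J^g$. With $\mu=\varepsilon+Jm$, its exponent is
\[
\tfrac12q(n)+\sum_k\langle n_k,u_k\rangle+\frac1{2J}\langle\mu,B\mu\rangle+\langle\mu,z\rangle ,
\]
and (\ref{add}) follows. Distinct tuples $n$ with $|n|\in\Z_J^g$ give distinct exponentials on $\sum u_k=0$, and distinct $\mu$ give distinct exponentials in $z$. Hence the functions $W[\psi_{\varepsilon,i}]$ are linearly independent, and so are the $Z_{\varepsilon,i}$. The products therefore span, as $z$ varies, a space of functions of $u$ of dimension $\sum_\varepsilon h_{J,\varepsilon}$. In any factorization (\ref{AP}) this dimension is at most $r$. \hfill$\square$

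\medskip
We denote by $V_J(t)$ the span of the functions $u\mapsto\prod_k\tau(z+u_k)$, $z\in\C^g$, on the affine space $\sum u_k=t$. It has the basis $W[\psi_{\varepsilon,i}](u_1-t/J,\dots,u_J-t/J)$, so its dimension is $r_J$ for every $t$.

\section{Addition property versus primitive equations}

\noindent\textbf{Theorem 2.} \emph{Let $F$ be a non-resonant process built from a function (\ref{tau}). For every $J\ge3$ and every weight $s$,}
\[
\dim I_{J,s}/D_{J,s}=\sum_{\varepsilon\in\Z_J^g}\beta_{J,\varepsilon}.
\]

The difficulty is that a functional on the space of forms is an arbitrary formal function, with no continuity or growth condition. We show that if it annihilates the derived equations, then it is the restriction of an entire function of theta type. The argument is an algebraic analogue of Hartogs' theorem on separate analyticity.

\medskip\noindent\emph{Proof.} The function $\tau$ is $\Z^g$-periodic and satisfies
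\[
\tau(z+B\nu)=\ee\big(-\tfrac12\langle\nu,B\nu\rangle-\langle\nu,z\rangle\big)\,\tau(z),\qquad\nu\in N.
\]
These multipliers define a line bundle $L$ on $G$, the pull-back of an ample bundle on $A$. A holomorphic section is regular, in the algebraic sense, exactly when it involves only finitely many characters of the torus. In particular $\tau$ is a regular section of $L$, and the $Z_{\varepsilon,i}$ are regular sections of $L^J$.

Put $t=\varphi(s)$, and let $M$ be the restriction of $L\boxtimes\dots\boxtimes L$ to $\{\sum u_k=t\}\cong G^{J-1}$. The same description of regular sections applies to $M$. If $\psi$ is $N_J$-periodic and supported on finitely many cosets, then the series (\ref{W}), taken at the arguments $u_k-t/J$, is a regular section of $M$. This includes all elements of $V_J(t)$.

Sections are restricted to formal functions by substituting $u_k=\varphi(x_k)$. By analytic continuation in the continuous variables and by non-resonance, a regular section of a vector bundle on a power of $G$ vanishes if its formal restriction does. We refer to this fact as \emph{density}.

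\smallskip\emph{Step 1: dispersion equations.} By (\ref{add}), $P[F](x)$ is a combination of the functions $Z_{\varepsilon,i}(z_0+t/J+\varphi(x))$, which are independent by density. Its coefficients are the values of $P$ on the above basis of $V_J(t)$. Thus $I_{J,s}$ is the annihilator of $V_J(t)$. Since this space is finite-dimensional,
\begin{equation}
I_{J,s}^\perp=V_J(t). \label{Iperp}
\end{equation}
This step is valid for any number of factors.

\smallskip\emph{Step 2: extension.} Let $\tilde V$ be the space of symmetric regular sections of $M$ whose restriction to each fibre $u_J=w$ belongs to $V_{J-1}(t-w)$. We claim that
\begin{equation}
D_{J,s}^\perp=\tilde V. \label{Dperp}
\end{equation}
Near $x_J=\gamma$ use the coordinates $x_J=\gamma+\xi$ and $x_k=x_k'-\xi/(J-1)$, $k<J$. By (\ref{derived}) and Step 1, a symmetric formal function $\Phi$ annihilates $D_{J,s}$ if and only if, for every $\gamma$, all its Taylor coefficients in $\xi$ belong to $V_{J-1}(t-\varphi(\gamma))$. Elements of $\tilde V$ have this property, and they inject into formal functions by density.

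Conversely, let $\Phi\in D_{J,s}^\perp$, and let $f_1,\dots,f_r$ be a basis of $V_J(t)\subset\tilde V$. Restriction to the fibre $u_J=w$ maps $V_J(t)$ onto $V_{J-1}(t-w)$, because $\tau(z+w)\ne0$ for a dense set of $z$. Solving order by order in $\xi$ at each $\gamma$, we find formal functions $a_i$ of one variable in $H$ with
\begin{equation}
\Phi=\sum_ia_i(x_J)f_i=\sum_ia_i(x_2)f_i . \label{two}
\end{equation}
The second equality holds because $\Phi$ and the $f_i$ are symmetric.

Take $x_2,\dots,x_J$ as coordinates; note that $2<J$. Let $T$ be a finite set of lattice points in the variables $x_2,\dots,x_{J-1}$, together with an order at which Taylor series are truncated. It is a finite scheme, mapped to $G^{J-2}$ by $\varphi$. The direct image of $M$ from $T\times G$ is an algebraic vector bundle $\mathcal E_T$ on $G$. It is a module over the functions on $T$, and its fibre at $w$ holds the truncated Taylor series along $u_J=w$.

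Each $f_i$ gives a regular section $f_i^T$ of $\mathcal E_T$. At any $w$ these sections span a space of dimension at most $r_{J-1}$. By density, equality holds once $T$ is large enough, depending on $w$. The sets on which equality holds are Zariski open and increase with $T$, so one of them is all of $G$. Hence, for all large $T$, the $f_i^T$ span a subbundle $\mathcal V_T\subset\mathcal E_T$ of rank $r_{J-1}$, and restriction to $T$ is injective on every $V_{J-1}(t-w)$.

Now consider
\[
\sigma_T=\sum_ia_i(x_2)|_T\;f_i^T .
\]
This is a regular section of $\mathcal E_T$, since its coefficients do not depend on $u_J$. By (\ref{two}) its formal restriction is $\Phi|_T=\sum_ia_i(x_J)f_i^T$, which lies in $\mathcal V_T$. By density, the image of $\sigma_T$ in $\mathcal E_T/\mathcal V_T$ is zero.

Locally on $G$, therefore, $\sigma_T$ is a combination of the $f_i^T$ with regular coefficients depending on $u_J$. The same combinations of the $f_i$ are local regular sections of $M$. By the injectivity just noted, they glue to a global section $\Psi$ whose fibre restrictions lie in $V_{J-1}(t-w)$. For the same reason $\Psi$ does not change when $T$ is enlarged. So its formal restriction is $\Phi$, and it is symmetric by density. This proves (\ref{Dperp}).

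By (\ref{Iperp}) and (\ref{Dperp}), the dual of $I_{J,s}/D_{J,s}$ is $\tilde V/V_J(t)$. The process has dropped out of the problem, and by translation we may assume $t=0$.

\smallskip\emph{Step 3: Fourier expansion.} Any $\Psi\in\tilde V$ is entire and periodic under integer shifts with zero sum. Hence $\Psi=\sum_{\varepsilon\in\Z_J^g}W[\psi_\varepsilon]$ for unique symmetric functions $\psi_\varepsilon$. Extend these to one function $\psi$ on $(\Z^g)^J$ that is invariant under diagonal shifts.

Put $u_k=v_k-w$ for $k<J$ and $u_J=(J-1)w$, where $\sum v_k=0$. The fibre condition says that $\Psi$, as a function of $v$, lies in $V_{J-1}(0)$ for every $w$. Since $\Psi$ is $\Z^g$-periodic in $w$, this is equivalent to the same condition on each Fourier coefficient in $w$.

Represent each frequency by a tuple $(n',0)$. On $|n'|=\mu$ the difference $q(n',0)-q(n')$ is constant. So the coefficient of $\ee(-\langle\mu,w\rangle)$ is a nonzero multiple of the series (\ref{W}) with $J-1$ factors formed from $\psi(\cdot,0)$ on $|n'|=\mu$. By Theorem 1 it lies in $V_{J-1}(0)$ exactly when that function lies in $U_{J-1,\mu}$. By diagonal invariance the fibre condition becomes
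\begin{equation}
\psi_\varepsilon(\cdot,k)\in U_{J-1,\varepsilon-k}\qquad\text{for all }\varepsilon\in\Z_J^g,\ k\in\Z^g. \label{cond}
\end{equation}

Conversely, let $\psi_\varepsilon$ be any symmetric function satisfying (\ref{cond}). As $J\ge3$, any two of its arguments can be placed among the first $J-1$. Hence it is invariant under the moves $(n_k,n_l)\mapsto(n_k+\nu,n_l-\nu)$, $\nu\in N$, which generate $N_J$. For the same reason, on its support all differences $n_k-n_l$ lie in a fixed finite subset of $K$. Since $|n|=\varepsilon$, the support consists of finitely many cosets of $N_J$. So $W[\psi_\varepsilon]$ is a regular section of $M$ and belongs to $\tilde V$.

By (\ref{U}), condition (\ref{cond}) says that $\psi_\varepsilon$ annihilates $y_k\fa_{J-1,\varepsilon-k}$ for all $k$. Consequently
\[
\tilde V\cong\bigoplus_\varepsilon(\fm\fa)_{J,\varepsilon}^\perp,\qquad V_J(0)\cong\bigoplus_\varepsilon\fa_{J,\varepsilon}^\perp ,
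\]
and the quotient has dimension $\sum_\varepsilon\beta_{J,\varepsilon}$. \hfill$\square$

\medskip
Theorem 2 also covers a nonzero resonant process, provided the closure $G'$ of $\varphi(H)$ is connected, as it always is in continuous variables. Indeed, $G'$ is again an extension of an abelian variety by a torus, and the restriction of $\tau(z_0+\cdot)$ is a regular section of the pull-back of an ample bundle. In the classical normalization it has the form (\ref{tau}) with a new amplitude, up to a factor $\exp R(z)$ with $R$ of degree at most two. This factor multiplies all elements of $V_J(t)$ by $\prod_k\exp R(u_k)$. By (\ref{Iperp}) and (\ref{two}) it changes neither $r_J$ nor $b_J$.

\section{Solitons and theta functions}

It remains to study the ideal $\fa$. We begin with $N=\Z^{g'}\times0$, $K=\Z^{g-g'}$, and $p$ equal to the indicator of the unit cube $\{0,1\}^{g-g'}$. This comprises the Riemann theta function, the $g$-soliton function, and solitons on a quasi-periodic background.

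\medskip\noindent\textbf{Theorem 3.} \emph{For these functions $r_J=J^g$. Every multilinear equation of a non-resonant process lies in the ideal generated by the bilinear equations of the same process in the same variables.}

\medskip\noindent\emph{Proof.} The ideal $\fa$ contains $y_ky_l$ whenever $k$ and $l$ differ by at least $2$ in some coordinate. Since $p$ is a product over the coordinates, $\fa$ also contains $y_ky_l-y_{k'}y_{l'}$, where $k',l'$ arise from $k,l$ by exchanging one coordinate.

Consider a monomial of degree $J$ and weight $\kappa$ that is not divisible by a quadric of the first kind. In each coordinate its indices take at most two adjacent values, so their multiset in that coordinate is determined by $J$ and $\kappa$. Any two such monomials are therefore connected by exchanges. At least one exists, and it is not in $\fa$, because its indices fit into a translate of the cube. Hence $h_{J,\kappa}=1$ and the quadrics generate $\fa$. Theorems 1 and 2 give $r_J=J^g$ and $b_J=0$ for $J\ge3$. \hfill$\square$

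\medskip
In particular, the question raised after (\ref{Lax}) has a positive answer for every soliton solution with rationally independent wave vectors.

For an arbitrary function (\ref{tau}) we still have $b_J=0$ for all large $J$. The ideal $\fa$ contains $y_ky_l$ whenever $k-l$ lies outside a fixed finite set. Modulo these quadrics, the indices of a monomial of degree $J$ and weight $\kappa$ stay within a bounded distance of $\kappa/J$ in $K\otimes\mathbb R$. After a shift of the indices, which preserves $\fa$, they lie in one finite set independent of $J$ and $\kappa$. Hilbert's basis theorem then applies. For theta functions the bound can be found exactly.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $K$ have finite order $d\ge2$, and let the process be non-resonant.}

(a) \emph{For every amplitude, $h_J=|X|$ when $J\ge d+1$. If $d\ge3$, then $b_J=0$ for $J>d+1$. If $d=2$, then $b_J=0$ for $J>4$. These bounds on $b_J$ are attained for every $d$ and $g$.}

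(b) \emph{For $p$ in a nonempty Zariski open subset of $\C^K$,}
\[
r_2=2^{g-1}(d+1),\qquad r_J=J^gd\quad(J\ge3),\qquad b_3=3^{g-1}\binom{d-1}{2},
\]
\emph{and $b_J=0$ for $J\ge5$. If the subgroup $2K$ has at least four elements, then also $b_4=0$.}

\medskip
The proof is given in the Appendix. For cyclic $K$ the last condition holds when $d=5$ or $d\ge7$.

To conclude, bilinear equations generate all equations of non-resonant Riemann theta and soliton processes. Trilinear ones are necessary and sufficient for a generic theta function with $|2K|\ge4$, and no fixed degree suffices for all theta functions. These statements concern the equations of an individual process, whose coefficients depend on its parameters. They do not say that a partial differential equation such as (\ref{Lax}) has one bilinear form valid for all its solutions. Rational solutions, and discrete processes with disconnected closure, are not treated here.

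\section{Appendix}

\noindent\emph{Proof of Theorem 4(a).} For subspaces $C,C'$ of the algebra of functions on a finite set, let $CC'$ be the span of the pointwise products, and let $\operatorname{St}(C)=\{f:fC\subset C\}$. This stabilizer is a unital subalgebra, so it consists of the functions constant on the blocks of a partition. We use the linear Kneser theorem of Mirandola and Z\'emor \cite[Section 3]{MZ}: over any field, and for nonzero $C,C'$,
\begin{equation}
\dim CC'\ge\dim C+\dim C'-\dim\operatorname{St}(CC'). \label{Kn}
\end{equation}

Fix vectors representing the points of $X$, and let $C_J\subset\C^X$ be the space of values of the forms of degree $J$. Then $C_J=C_1^J$ and $\dim C_J=h_J$. By irreducibility $h_1=d$.

Suppose $C_J\ne\C^X$. The group $K\times\hat K$ permutes the blocks of $\operatorname{St}(C_J)$ transitively. So a block $Y$ is an orbit of a subgroup $\Sigma$, and $|Y|\ge2$. The stabilizer of $C_J|_Y$ consists of constants, and in particular $C_J|_Y\ne\C^Y$. The stabilizers of $C_i|_Y$, $i\le J$, are contained in that of $C_J|_Y$. If $\delta\ge2$ is the dimension of the span of $Y$ in $\C^K$, repeated use of (\ref{Kn}) gives
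\begin{equation}
1+J(\delta-1)\le\dim C_J|_Y\le|Y|-1. \label{ineq}
\end{equation}

Let $\Sigma_0$ be the radical of the commutator pairing on $\Sigma$, and write $[\Sigma:\Sigma_0]=\rho^2$. Every irreducible constituent of $\C^K$ under the preimage of $\Sigma$ in the Heisenberg group has dimension $\rho$, so $\rho$ divides $\delta$. Moreover $\Sigma$ contains an isotropic subgroup of order $\rho|\Sigma_0|$. Isotropic subgroups have order at most $d$, whence $\rho\le d$ and $|Y|\le|\Sigma|\le\rho d$.

If $\delta\ge2\rho$, then (\ref{ineq}) gives $J\le(\rho d-2)/(2\rho-1)<d$. If $\delta=\rho$, then $\Sigma_0$ acts on the span of $Y$ by scalars. So $|Y|\le\rho^2$, and (\ref{ineq}) gives $J\le\rho\le d$. It follows that $C_{d+1}=\C^X$. It also follows that $C_d\ne\C^X$ is possible only if $\rho=d$, in which case $Y=X$ and $\operatorname{St}(C_d)=\C$.

Choose a linear form $\ell$ with no zero on $X$. It is not a zero divisor modulo $\fa$. So the image $\bar\fa$ of $\fa$ in $\C[y]/(\ell)$ has the same numbers of minimal generators as $\fa$. The quotient by $\bar\fa$ has the graded pieces $\bar S_J=C_J/\ell C_{J-1}$. If $h_J=|X|$, then $\bar S_{J+1}=0$, and there are no generators of degree above $J+1$. This proves the bound for $d=2$. It also proves the bound for $d\ge3$ when $C_d=\C^X$.

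Let now $d\ge3$ and $C_d\ne\C^X$. We must exclude generators of degree $d+2$. By (\ref{Kn}), $h_{d-1}\ge1+(d-1)^2>d(d-2)$. Since $h_{J,\kappa+Jm}=h_{J,\kappa}$ and multiplication by $d-1$ is invertible on $K$, the number $h_{d-1}$ is divisible by $d$. Hence $h_{d-1}\ge d^2-d$, and (\ref{Kn}) gives $h_d\ge d^2-1$. Therefore $\dim\bar S_{d+1}=1$.

A generator of degree $d+2$ would give a nonzero functional $\omega$ on the forms of that degree in $\C[y]/(\ell)$ which vanishes on $\fm\bar\fa_{d+1}$. It defines a nonzero pairing $\omega(\ell'f)$ between $\bar S_1$ and $\bar S_{d+1}$. As $\dim\bar S_1=d-1\ge2$, some nonzero $\ell_1\in\bar S_1$ pairs to zero, while some $\ell_2$ does not. For every $f$ of degree $d$ we have $\omega(\ell_2\ell_1f)=0$, so $\ell_1f=0$ in the one-dimensional space $\bar S_{d+1}$. Thus $\ell_1C_d\subset\ell C_d$, and $\ell_1/\ell$ is a nonconstant element of $\operatorname{St}(C_d)$. This is a contradiction.

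For $d\ge3$ the bound is attained by (\ref{sharp}). For $d=2$ a generic orbit consists of four points of $\mathbb P^1$, so $\beta_4=1$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 4(b).} Take $p(0)=1$ and $p(k)=\eta\,c(k)$ for $k\ne0$, where the $c(k)$ are generic and $\eta$ is small. Evaluate polynomials at $y_k=p(k-a)$, so that they become functions of $a\in K$.

In degree $2$, the leading term in $\eta$ of $y_iy_j$ is supported on $\{i,j\}$. For a fixed weight these supports are disjoint. So $\fa$ contains no quadrics and $h_2=d(d+1)/2$. In degree $J\ge3$ and weight $\kappa$, the polynomial
\begin{equation}
y_i^{J-1}y_{i'}/p(i'-i),\qquad i'=\kappa-(J-1)i, \label{basis}
\end{equation}
takes the value $1$ at $a=i$ and is $O(\eta)$ elsewhere. Hence $h_{3}=d^2$, and then $h_J=d^2=|X|$ for all $J\ge3$. These are open conditions on $p$. They give $\beta_3=\binom{d+2}3-d^2=\binom d3$, and $\beta_J=0$ for $J\ge5$ as in part (a). By (\ref{finite}), only the assertion on $b_4$ remains.

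For distinct $i,j,k$, expand $y_iy_jy_k$ modulo $\fa$ in the basis (\ref{basis}). This gives cubics in $\fa$, analytic in $\eta$, of the form
\[
f_{ijk}=y_iy_jy_k-\eta\,(t_{i;jk}+t_{j;ik}+t_{k;ij})+O(\eta^2),
\]
where
\[
t_{i;jk}=\frac{c(j-i)\,c(k-i)}{c(j+k-2i)}\;y_i^2y_{j+k-i}
\]
if $j+k\ne2i$, and $t_{i;jk}=0$ otherwise. Let $\mathcal L$ be the space of values at $\eta=0$ of analytic families of elements of $(\fm\fa)_4$. It contains every quartic monomial involving at least three different variables.

Let $i\ne l$ and $n=l-i$. Since $|2K|\ge4$, there is $v\in K$ with $2v\notin\{0,n,2n\}$. Put $v'=n-v$, $j=i+v$ and $k=i+v'$. Then $i,j,k,l$ are distinct, $2v\ne0$ and $2v'\ne0$. At $\eta=0$ the family $(y_if_{ljk}-y_lf_{ijk})/\eta$ has the value
\[
\left(\frac{c(v)c(v')}{c(n)}-\frac{c(-v)c(-v')}{c(-n)}\right)y_i^2y_l^2+\cdots .
\]
Each omitted monomial involves three different variables, because $2v$ and $2v'$ are nonzero. The displayed coefficient is nonzero for generic $c$, because $v\notin\{-v,-v',n\}$. So $y_i^2y_l^2\in\mathcal L$.

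Thus $\mathcal L$ contains all quartic monomials except possibly the $d^2$ monomials $y_i^3y_j$. For small $\eta\ne0$ the codimension of $(\fm\fa)_4$ is therefore at most $d^2$. This is the codimension of $\fa_4$, so $\beta_4=0$. On the open set where $h_3=d^2$ this is again an open condition. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{ZN} J. A. Zagrodzi\'nski, T. Nikiciuk, Multiple addition theorem for discrete and continuous nonlinear problems, arXiv:nlin/0103051.
\bibitem{Z} J. A. Zagrodzi\'nski, The generalization of the addition property for soliton type processes, arXiv:nlin/0102036.
\bibitem{GRH} B. Grammaticos, A. Ramani, J. Hietarinta, Multilinear operators: the natural extension of Hirota's bilinear formalism, Phys. Lett. A 190 (1994) 65.
\bibitem{Ko} S. Koizumi, Theta relations and projective normality of abelian varieties, Amer. J. Math. 98 (1976) 865.
\bibitem{BL} C. Birkenhake, H. Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004.
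\bibitem{Ba} I. Barsotti, Le equazioni differenziali delle funzioni theta, Rend. Accad. Naz. Sci. XL 101 (1983) 227.
\bibitem{Bo} M. Bonk, The addition formula for theta functions, Aequationes Math. 53 (1997) 54.
\bibitem{BuL} V. M. Buchstaber, D. V. Leykin, Trilinear functional equations, Russian Math. Surveys 60 (2005) 341.
\bibitem{Il} A. A. Illarionov, On a multilinear functional equation, Mat. Zametki 107 (2020) 59.
\bibitem{Ke} G. R. Kempf, Multiplication over abelian varieties, Amer. J. Math. 110 (1988) 765.
\bibitem{PP} G. Pareschi, M. Popa, Regularity on abelian varieties III: further applications, arXiv:math/0306103.
\bibitem{MZ} D. Mirandola, G. Z\'emor, Critical pairs for the Product Singleton Bound, IEEE Trans. Inform. Theory 61 (2015) 4928; arXiv:1501.06419.
\end{thebibliography}

\end{document}
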